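\documentclass[reqno]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rev}{\mathrm{rev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Markov Duality for Stochastic Six Vertex Model with Open Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
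We prove a Sch\"utz-type self-duality for the stochastic six vertex model on a strip with two open boundaries. It holds for any number of colors, for arbitrary positive boundary weights and in higher spin, and it contains Lin's duality on the line. For a single species we also construct a dual with finitely many states, find the exact range of boundary rates in which its generator is sub-Markov, and show that its size is minimal among dualities that hold vertex by vertex. The results apply to the open ASEP without Liggett's condition.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stochastic six vertex model with open boundaries}
The stochastic six vertex model (S6V model) of Gwa and Spohn \cite{GS92} is a random ensemble of up-right lines in the square lattice. A line that reaches a vertex alone goes straight with probability $b_1$ if it is vertical and $b_2$ if it is horizontal, and it turns otherwise. We write $q=b_1/b_2$. The model has also been studied in a half-quadrant \cite{BBCW18} and on a diagonal strip \cite{Yan22}, where lines are created and absorbed at the boundary vertices.

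A down-right path across a strip of width $L$ has $L$ outgoing edges, which we regard as the sites $1,\dots,L$. Pushing the path over a bulk vertex may exchange the contents of two adjacent sites. Pushing it over a boundary vertex may change the content of site $1$ or site $L$. We define the model through these local moves. We allow colors, with the boundary rule of \cite{CGdGW16,Buf20}, and we record the currents through the right boundary.

\begin{defin}\label{def:state}
Fix integers $L\ge 2$, $r\ge 1$ and real numbers $q>0$, $\alpha,\beta,\gamma,\delta\ge 0$. The state space is
\[
\Omega=\big\{\eta=(\eta_1,\dots,\eta_L;\,c_1,\dots,c_r)\big\}=\{-r,\dots,r\}^L\times\ZZ^r .
\]
We call $\eta_x$ the color at $x$ and $c_i=c_i(\eta)$ the current of color $i$. The Markov generators $\LL_0,\dots,\LL_L$ on $\Omega$ are given by Table \ref{tab:moves}.
\end{defin}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
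\begin{tabular}{|c|c|c|}
\hline
Generator & Move & Rate\\ \hline
$\LL_0$ & $\eta_1\to-\eta_1$ & $\alpha$ if $\eta_1<0$, \ $\gamma$ if $\eta_1>0$\\ \hline
$\LL_x$, $0<x<L$ & exchange $\eta_x$ and $\eta_{x+1}$ & $1$ if $\eta_x>\eta_{x+1}$, \ $q$ if $\eta_x<\eta_{x+1}$\\ \hline
$\LL_L$ & $\eta_L\to-\eta_L$, \ $c_{|\eta_L|}\to c_{|\eta_L|}+\operatorname{sgn}\eta_L$ & $\beta$ if $\eta_L>0$, \ $\delta$ if $\eta_L<0$\\ \hline
\end{tabular}
\medskip
\caption{The local moves. In the cases not listed nothing happens.}
\label{tab:moves}
\end{table}

\begin{defin}\label{def:model}
A \emph{vertex} is a matrix $U_x(p)=\Id+p\LL_x$. Given a sequence of vertices, set
\begin{equation}\label{eq:X}
X=U_{x_1}(p_1)\cdots U_{x_t}(p_t),\qquad X^{\rev}=U_{x_t}(p_t)\cdots U_{x_1}(p_1).
\end{equation}
When all the factors are stochastic, $X$ is the transition matrix of the \emph{open S6V model} and $X^{\rev}$ is that of the \emph{reversed} model. The \emph{open ASEP} is the continuous time chain with generator $\LL=\sum_{x=0}^L\LL_x$.
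\end{defin}

A bulk vertex has $(b_1,b_2)=(pq,p)$, and the boundary vertices have weights $(p\alpha,p\gamma)$ and $(p\beta,p\delta)$. So the six weights of the homogeneous model are unconstrained, and $p$ may also vary from vertex to vertex. One row of the strip is the left to right sweep $U_0U_1\cdots U_L$, and the reversed model sweeps from right to left. The half-quadrant model never uses $U_L$. The model on the line uses neither $U_0$ nor $U_L$.

The usual \emph{single species} model is the case $r=1$ with all $\eta_x=\pm1$. There we write $g_x=(1+\eta_x)/2$ for the occupation variables, $J=c_1$ for the current, and
\begin{equation}\label{eq:Q}
Q_x=q^{\,J+\sum_{y>x}g_y},\qquad 0\le x\le L,
\end{equation}
for the exponential of the height function.

\subsection{Markov duality}
\begin{defin}
Two chains with transition matrices $P$ and $P'$ are \emph{dual} with respect to a function $D$ if $PD=DP'^{\mathsf T}$, that is,
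\[
\EE^{\eta}\big[D(\eta(t),\xi)\big]=\EE^{\xi}\big[D(\eta,\xi(t))\big].
\]
If $P'$ is only substochastic we call the dual \emph{sub-Markov}, and we set $D=0$ after it is killed.
\end{defin}

Sch\"utz \cite{Sch97} found a duality for ASEP with the functional
\begin{equation}\label{eq:H}
H(\vec g,\vec y)=\prod_{i=1}^k g_{y_i}\,q^{-\sum_{z\le y_i}g_z}.
\end{equation}
Lin \cite{Lin19} proved that the S6V model on the line is dual to its $k$-particle space reversal with respect to $H$. Kuan \cite{Kua21}, building on \cite{Kua18}, extended this to several colors and higher spin. Other dualities on the line appear in \cite{CP16}, and orthogonal and dynamic ones in \cite{FKZ22,KZ23}.

Less is known when particles are created and absorbed at random. Barraquand and Corwin \cite{BC24} obtained dualities with $n$-particle systems for the single species ASEP on a half-line and on a segment, with a functional of the form $\prod_iQ_{x_i}$. They assume Liggett's condition, which at the left boundary reads $\alpha+\gamma/q=1$, and they observe that their equations do not close without it. Kuan \cite{Kua22} used a coideal subalgebra to find a self-duality for ASEP with \emph{one} open boundary and $r=1$. This is the closest earlier result, and that case of Theorem \ref{thm:main} is due to him. See also \cite{Ohk17,Kua19,Sch23} for other relations for the open ASEP, and \cite{GKRV09,FdGLV26} for the symmetric case.

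Our main result allows two open boundaries and any number of colors, and it requires no relation between the weights. To state it, extend each configuration to $\II=\{-L,\dots,-1,1,\dots,L\}$ by $\eta_{-x}=-\eta_x$, as one does for signed permutations. For $j\ge1$ and $x\in\II$ define
\[
h_j(x;\eta)=\sum_{i\ge j}c_i(\eta)+\#\{y\in\II: y>x,\ \eta_y\ge j\},\qquad N_j(\eta)=\#\{y\in\II:\eta_y\ge j\}.
\]
Put $T(\eta,\xi)=\sum_{j=1}^r c_j(\xi)\big(N_j(\eta)-N_j(\xi)\big)$ and
\begin{equation}\label{eq:Lambda}
\Lambda(\eta,\xi)=q^{-T(\eta,\xi)}\prod_{x\in\II:\ \xi_x>0}\id_{\{\eta_x\ge\xi_x\}}\,q^{\,h_{\xi_x}(x;\eta)-h_{\xi_x}(x;\xi)} .
\end{equation}
When the four boundary rates are positive, we also define
\begin{equation}\label{eq:pi}
\pi(\xi)=\Big(\frac\alpha\gamma\Big)^{\#\{x\ge1:\ \xi_x>0\}}q^{\ell(\xi)}\prod_{j=1}^r\Big(\frac{\alpha\beta}{\gamma\delta}\,q^{N_j(\xi)+N_{j+1}(\xi)+1-2L}\Big)^{c_j(\xi)},
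\end{equation}
where $\ell(\xi)=\sum_{1\le x<y\le L}\big(\id_{\{\xi_y<\xi_x\}}+\id_{\{\xi_y<-\xi_x\}}\big)$.

\begin{theorem}\label{thm:main}
Let $L\ge2$, $r\ge1$ and $q>0$.
\begin{enumerate}
\item[(a)] For all $\alpha,\beta,\gamma,\delta\ge0$ and $0\le x\le L$ we have $\LL_x\Lambda=\Lambda\LL_x$. Hence $X\Lambda=\Lambda X$ for every $X$ in \eqref{eq:X}.
\item[(b)] For all $\alpha,\beta,\gamma,\delta>0$, the open S6V model and the reversed open S6V model are dual with respect to
\[
D(\eta,\xi)=\Lambda(\eta,\xi)/\pi(\xi).
\]
The open ASEP is self-dual with respect to $D$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:single}
The number $n$ of nonzero colors among $\xi_1,\dots,\xi_L$ is conserved, so the dual is an $n$-particle system although the boundaries are open. If $\eta$ is a single species state and $g_x=0$, then $h_1(-x;\eta)=x-1+h_1(x;\eta)$. Therefore
\begin{equation}\label{eq:single}
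\Lambda(\eta,\xi)=C(\xi)\prod_{x\ge1:\ \xi_x=1}g_xQ_x\prod_{x\ge1:\ \xi_x=-1}(1-g_x)Q_x,\qquad C(\xi)>0 .
\end{equation}
The two products are Sch\"utz's functional and its version for holes, and a boundary vertex turns a factor of one kind into a factor of the other. Lin's theorem is the case of (a) with colors $0,1$ and no boundary vertices; see Remark \ref{rem:Lin}.
\end{remark}

The theorem passes to higher spin. Let $I$ be a partition of $\{1,\dots,L\}$ into intervals, called blocks. A \emph{fused state} records the currents and the number of sites of each color in each block. Let $\Pi_I$ be the $0$--$1$ matrix that sends a state to its fused state. Let $\Psi_I$ be the stochastic matrix that, given a fused state, orders the colors in each block independently with probability proportional to $q^{\#\text{inversions}}$. Fusion produces the higher spin vertices, in the bulk \cite{CP16,Kua18} and at the boundary \cite{Yan23}, as matrices
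\[
\widehat X=\Psi_IX\Pi_{I'},\qquad\text{with reversal}\qquad \widehat X^{\rev}=\Psi_{I'}X^{\rev}\Pi_I ,
\]
where the factors of $X$ need not be stochastic. Let $B\subset\II$ be a block or the mirror image of a block. The numbers $m^B_j(\eta)=\#\{y\in B:\eta_y\ge j\}$ and $h_j^B(\eta)=h_j(\max B;\eta)$ depend only on the fused state.

\begin{cor}\label{cor:fusion}
For fused states $\eta,\xi$ put $k_j^B=m_j^B(\xi)-m_{j+1}^B(\xi)$ and
\begin{equation}\label{eq:fused}
\widehat\Lambda_I(\eta,\xi)=q^{-T(\eta,\xi)}\prod_B\prod_{j=1}^r\binom{m_j^B(\eta)-m_{j+1}^B(\xi)}{k_j^B}_{\!q}\,q^{\,k_j^B\left(h_j^B(\eta)-h_j^B(\xi)\right)},
\end{equation}
where the Gaussian binomial $\binom mk_q$ is zero unless $0\le k\le m$. Then $\widehat X\widehat\Lambda_{I'}=\widehat\Lambda_I\widehat X$ for all $I,I'$ and all complex $p_1,\dots,p_t$. If $\alpha,\beta,\gamma,\delta>0$, then $\widehat D_I(\eta,\xi)=\widehat\Lambda_I(\eta,\xi)/(\pi\Pi_I)(\xi)$ satisfies $\widehat X\widehat D_{I'}=\widehat D_I(\widehat X^{\rev})^{\mathsf T}$.
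\end{cor}

The dual in Theorem \ref{thm:main}(b) has infinitely many states, since it carries its own currents, and $D$ is not defined when $\gamma\delta=0$. For the single species model there is a second dual, which is finite and allows $\gamma\delta=0$. Assume $\alpha>0$ and fix $n\ge1$. A dual state is a set $S\subset\{1,\dots,L\}$ with $k=|S|\le n$. We think of the other $n-k$ particles as sitting in a reservoir at site $0$. Define
\begin{equation}\label{eq:G}
G_n(g,J;S)=\rho_1\cdots\rho_{n-k}\;Q_0^{\,n-k}\prod_{x\in S}q^xg_xQ_x,\qquad \rho_m=\frac{\alpha q^m}{\alpha q^m+\gamma},
\end{equation}
and put $\beta_n=\gamma\delta q^{L-n-1}/\alpha$. Let $\MM_0,\dots,\MM_L$ be the rate matrices of the following moves.
\begin{itemize}
\item $\MM_0$: If $1\notin S$, a particle jumps from the reservoir to site $1$ at rate $\alpha(1-q^{n-k})$. If $1\in S$, this particle jumps to the reservoir at rate $\gamma+\alpha q^{n-k+1}$.
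\item $\MM_x$, $0<x<L$: A particle jumps from $x$ to $x+1$ at rate $1$, and from $x+1$ to $x$ at rate $q$, if the target is vacant.
\item $\MM_L$: If $L\in S$, this particle jumps to the $i$-th vacant site from the right at rate $\delta(1-q)q^{i-1}$, for $1\le i\le L-k$, and to the reservoir at rate $\delta q^{L-k}+\beta_n$. Moreover, while $L\in S$ the chain is killed at rate $\beta-\beta_n$.
\end{itemize}
These rules define matrices even when some of the rates are negative.

\begin{theorem}\label{thm:finite}
Consider the single species model with $\alpha>0$ and $\beta,\gamma,\delta\ge0$.
\begin{enumerate}
\item[(a)] For all $q>0$ and $0\le x\le L$ we have $\LL_xG_n=G_n\MM_x^{\mathsf T}$. If $q\neq1$, the functions $G_n(\cdot\,;S)$ span the space $\PP_n$ of homogeneous polynomials of degree $n$ in $Q_0,\dots,Q_L$.
\item[(b)] Let $q<1$ and
\begin{equation}\label{eq:threshold}
\alpha\beta\ge\gamma\delta q^{L-n-1}.
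\end{equation}
Then the open ASEP is dual with respect to $G_n$ to the sub-Markov chain with generator $\MM=\sum_x\MM_x$. The open S6V model is dual with respect to $G_n$ to $(\Id+p_t\MM_{x_t})\cdots(\Id+p_1\MM_{x_1})$, which is substochastic provided that $p(\gamma+\alpha q)\le1$ at each left boundary vertex and $p(\beta+\delta)\le1$ at each right boundary vertex.
\item[(c)] Let $q<1$ and suppose that \eqref{eq:threshold} fails. Then $\EE[q^{nJ(t)}]$ grows exponentially for the open ASEP. Consequently, there is no duality of the open ASEP with a finite sub-Markov chain such that $q^{nJ}$ is in the span of the duality functions.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\gamma=\delta=0$, the inequality \eqref{eq:threshold} and both conditions on $p$ hold automatically. If the right boundary is closed ($\beta=\delta=0$), there is no killing. The dual is then an ordinary $n$-particle ASEP with one extra site, whatever the values of $\alpha$ and $\gamma$. As $q\to1$ the reservoir becomes absorbing, as in the classical duality of the symmetric process \cite{GKRV09}. Equality in \eqref{eq:threshold} means that $s=q^n$ is the image of $s=1$ under the Gallavotti--Cohen symmetry $s\mapsto\gamma\delta q^{L-1}/(\alpha\beta s)$ of $\EE[s^{J(t)}]$; see \cite{LS99,dGE11}.
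\end{remark}

Finally, we ask which other observables of the single species model satisfy a duality vertex by vertex. Call a linear space of functions \emph{closed} if each $\LL_x$ maps it into itself. If a duality function with a finite dual satisfies an identity of the form in Theorem \ref{thm:finite}(a), its columns span a closed space. For $s>0$, let $\FF_s$ be the space of all functions $s^Jf(g)$. For $\sigma\in\{0,1\}^L$ set, with $0^0=1$,
\begin{equation}\label{eq:Phi}
\Phi_\sigma=s^J\prod_{x=1}^Lz_x^{\,g_x},\qquad
z_x=\begin{cases}q^{\#\{y<x:\ \sigma_y=1\}}&\text{if }\sigma_x=0,\\[2pt]
-\frac\gamma\alpha\,q^{\#\{y<x:\ \sigma_y=0\}}&\text{if }\sigma_x=1.\end{cases}
\end{equation}
Let $V_k$ be the span of the $\Phi_\sigma$ with $\sum_x\sigma_x=k$.

\begin{theorem}\label{thm:class}
Let $q,s,\alpha,\beta>0$ and $\gamma,\delta\ge0$. The $\Phi_\sigma$ form a basis of $\FF_s$. The closed subspaces of $\FF_s$ are exactly the sums $\bigoplus_{k\in K}V_k$ over sets $K\subset\{0,\dots,L\}$ such that, for $0\le k<L$,
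\[
k\in K,\ k+1\notin K\ \Longrightarrow\ s=q^k,\qquad\quad k\notin K,\ k+1\in K\ \Longrightarrow\ \alpha\beta s=\gamma\delta q^{L-1-k}.
\]
\end{theorem}

\begin{cor}\label{cor:min}
Assume in addition that $q\ne1$.
\begin{enumerate}
\item[(a)] The smallest closed space containing $q^{nJ}$ is $\PP_n$. Its dimension is $\sum_{k\le n}\binom Lk$, the number of states of the dual in Theorem \ref{thm:finite}. For $n\le L$, it is also the span of the functions \eqref{eq:single} with $n$ dual particles.
\item[(b)] If $s\notin\{1,q,\dots,q^{L-1}\}$, the smallest closed space containing $s^J$ is all of $\FF_s$.
\item[(c)] If $\alpha\beta\ne\gamma\delta q^j$ for $0\le j<L$, the only closed spaces of functions of $g$ alone are $\{0\}$, the constants and the whole space.
\end{enumerate}
\end{cor}

So both dualities determine the joint $q$-moments of the height function, and part (c) explains why the current has to enter the functional. The basis \eqref{eq:Phi} is a form of the path basis of de Gier and Nichols \cite{dGN09}, who found the exceptional points of the two-boundary Temperley--Lieb algebra when its other parameters are generic. Theorem \ref{thm:class} is the probabilistic version of their result, and we give a direct proof that needs no genericity. The values $s=q^n$ are also known from the Bethe ansatz \cite{CRS10,dGE11}. Theorem \ref{thm:class} does not cover several colors. Nor does it cover dualities such as that of \cite{BC24}, which hold for the sum $\LL$ but not for its terms.

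\section{Proof of Theorem \ref{thm:main}}
Let $\theta_x$ be the involution of $\Omega$ that performs the move of $\LL_x$ in Table \ref{tab:moves}. It fixes $\eta$ in the cases not listed there. Let $w_x(\eta)$ be the rate of the move, taken to be $0$ in those cases. Part (a) is the identity
\begin{equation}\label{eq:need}
w_x(\eta)\big(\Lambda(\theta_x\eta,\xi)-\Lambda(\eta,\xi)\big)=w_x(\theta_x\xi)\Lambda(\eta,\theta_x\xi)-w_x(\xi)\Lambda(\eta,\xi).
\end{equation}
The next lemma reduces it to a check on one or two sites.

\begin{lemma}\label{lem:local}
Each $\theta_x$ preserves every $N_j$. It also preserves $h_j(y;\cdot)$, except possibly at $y=-1$ when $x=0$, at $y\in\{x,-x-1\}$ when $0<x<L$, and at $y=L$ when $x=L$.
\end{lemma}

\begin{proof}
On $\II$, the move $\theta_0$ exchanges the colors at the neighbors $-1,1$. A bulk move exchanges those at $x,x+1$ and those at $-x-1,-x$. This settles $x<L$. The move $\theta_L$ exchanges the colors at $\pm L$, so it preserves $N_j$. If $\eta_L=i>0$ and $y<L$, it lowers the count in $h_j(y;\eta)$ by $\id_{\{i\ge j\}}$ and raises the sum of currents by the same amount. The case $\eta_L<0$ follows since $\theta_L$ is an involution.
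\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Write $d_j(y)=h_j(y;\eta)-h_j(y;\xi)$.

\medskip\noindent\textbf{Case (1):} $x\in\{0,L\}$.

Let $u\in\{1,L\}$ be the site on which $\theta_x$ acts. By Lemma \ref{lem:local}, the factors of \eqref{eq:Lambda} at positions other than $\pm u$ do not change when $\theta_x$ is applied to $\eta$ or to $\xi$. If $\xi_u=0$, there is no factor at $\pm u$. Then $\Lambda(\theta_x\eta,\xi)=\Lambda(\eta,\xi)$ and both sides of \eqref{eq:need} vanish. If $\xi_u\neq0$, we claim that
\begin{equation}\label{eq:flip}
\Lambda(\theta_x\eta,\theta_x\xi)=\Lambda(\eta,\xi).
\end{equation}
Since $\theta_x$ is an involution, we may assume $\xi_u=j>0$. We may also assume $\eta_u\ge j$, as both sides are zero otherwise. The move replaces the factor $q^{d_j(u)}$ by a factor at $-u$.

For $x=0$, both new states have a negative color at site $1$. So the new exponent at $-1$ equals $d_j(1)$, and $T$ is unchanged. For $x=L$, the new exponent is the old value of $d_j(-L)$, by Lemma \ref{lem:local}. Since $\eta_{-L}$ and $\xi_{-L}$ are negative,
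\[
d_j(-L)=d_j(L)+N_j(\eta)-N_j(\xi).
\]
At the same time $c_j(\xi)$ increases by one, so $T$ increases by $N_j(\eta)-N_j(\xi)$. This proves \eqref{eq:flip}.

The rate $w_x$ depends only on the sign of the color at $u$, and $\Lambda(\eta,\xi)\ne0$ forces $\eta_u$ and $\xi_u$ to have the same sign. Hence $w_x(\eta)\Lambda(\eta,\xi)=w_x(\xi)\Lambda(\eta,\xi)$. Applying this and \eqref{eq:flip} to the pair $(\eta,\theta_x\xi)$ gives $w_x(\eta)\Lambda(\theta_x\eta,\xi)=w_x(\theta_x\xi)\Lambda(\eta,\theta_x\xi)$. The difference of these two identities is \eqref{eq:need}.

\medskip\noindent\textbf{Case (2):} $0<x<L$.

Write $(i,i')=(\eta_x,\eta_{x+1})$ and $(j,j')=(\xi_x,\xi_{x+1})$. Let $A_j$ be the set of colors $\ge j$ if $j>0$, the set of colors $\le j$ if $j<0$, and the set of all colors if $j=0$. For $m\ge1$ we have
\[
d_m(x)=d_m(x+1)+\id_{\{i'\ge m\}}-\id_{\{j'\ge m\}},\qquad
d_m(-x-1)=d_m(-x)+\id_{\{i\le-m\}}-\id_{\{j\le-m\}}.
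\]
By Lemma \ref{lem:local}, $d_m(x+1)$ and $d_m(-x)$ do not change when $\theta_x$ is applied to $\eta$ or to $\xi$. So on $\{\eta,\theta_x\eta\}\times\{\xi,\theta_x\xi\}$ the function $\Lambda$ is a constant multiple of
\[
\lambda(i,i';j,j')=\id_{\{i\in A_j,\ i'\in A_{j'}\}}\,q^{e},\qquad e=\id_{\{j>j'\}}\big(\id_{\{0<j\le i'\}}+\id_{\{i\le j'<0\}}\big).
\]
If $j=j'$, then $\lambda$ is symmetric in $i,i'$ and both sides of \eqref{eq:need} vanish. Otherwise, label the orbit of $\xi$ so that $j>j'$. Let $(P)$ be the condition $i\in A_j,\ i'\in A_{j'}$, and let $(P')$ be the condition $i'\in A_j,\ i\in A_{j'}$. We claim that under $(P)$,
\begin{equation}\label{eq:claim}
\text{either $(P')$ holds and $e=1$,}\qquad\text{or $(P')$ fails, $e=0$ and $i>i'$.}
\end{equation}

\noindent\textbf{Case (2a):} $j>j'\ge0$. Here $A_j\subset A_{j'}$, so $(P')$ and $e=1$ are both equivalent to $i'\ge j$. If this fails, then $e=0$ and $i'<j\le i$.

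\smallskip\noindent\textbf{Case (2b):} $0\ge j>j'$. Here $A_{j'}\subset A_j$, so $(P')$ and $e=1$ are both equivalent to $i\le j'$. If this fails, then $e=0$ and $i>j'\ge i'$.

\smallskip\noindent\textbf{Case (2c):} $j>0>j'$. Here $i>0>i'$, so $(P')$ fails and $e=0$.

\smallskip
This proves \eqref{eq:claim}. Now label the orbit of $\eta$ so that $i\ge i'$, and list the decreasing pair first in each orbit. On an orbit with two points, $\LL_x$ acts by $M=\left(\begin{smallmatrix}-1&1\\ q&-q\end{smallmatrix}\right)$. If $i>i'$, apply \eqref{eq:claim} to $(i,i')$ and to $(i',i)$. It shows that the matrix of $\lambda$ is one of
\[
\begin{pmatrix}0&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}q&1\\q&1\end{pmatrix},
\]
and each of these commutes with $M$. If $i=i'$, then $\lambda$ is the row $(0,0)$ or $(q,1)$, so $\lambda M=0$ and both sides of \eqref{eq:need} vanish.
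\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We first check that $\pi(\xi)w_x(\xi)=\pi(\theta_x\xi)w_x(\theta_x\xi)$. A bulk move from $\xi_x>\xi_{x+1}$ lowers $\ell$ by one, so it divides $\pi$ by $q$. Each summand of $\ell$ is even in $\xi_x$, so $\theta_0$ preserves $\ell$, and it multiplies $\pi$ by $\alpha/\gamma$ when $\xi_1<0$. Now let $\xi_L=j>0$. The move $\theta_L$ raises the summand indexed by $(x,L)$ by $2$, $1$ or $0$ according as $|\xi_x|<j$, $|\xi_x|=j$ or $|\xi_x|>j$. So it raises $\ell$ by
\[
2(L-N_j)+(N_j-N_{j+1}-1)=2L-1-N_j-N_{j+1},
\]
and it multiplies $\pi$ by $\frac\gamma\alpha\cdot\frac{\alpha\beta}{\gamma\delta}=\frac\beta\delta$, as required. It follows that
\begin{equation}\label{eq:balance}
\pi(\xi')X(\xi',\xi)=\pi(\xi)X^{\rev}(\xi,\xi').
\end{equation}
Every row and column of $X$ has finite support. By (a) and \eqref{eq:balance},
\[
(XD)(\eta,\xi)=\sum_{\xi'}\frac{\Lambda(\eta,\xi')X(\xi',\xi)}{\pi(\xi)}=\sum_{\xi'}X^{\rev}(\xi,\xi')D(\eta,\xi').
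\]
In the same way $\LL^mD=D(\LL^m)^{\mathsf T}$ for all $m$. The rates are bounded, a move changes the currents by at most one, and $D$ grows at most exponentially in the currents. So the exponential series converge absolutely, and $e^{t\LL}D=D(e^{t\LL})^{\mathsf T}$.
\end{proof}

\begin{remark}\label{rem:Lin}
We deduce the main theorem of \cite{Lin19}. As explained there, it suffices to treat one time step and a finite configuration $\vec g$. Take an interval $[a,b]$ that contains the particles of $\vec g$ and $\vec y$, and let $L=b-a+2$. Use the colors $0,1$ with zero currents. The row over $[a,b]$ is $X=U_1(b_2)\cdots U_{L-1}(b_2)$, where site $1$ before the update and site $L$ after it are horizontal edges. Take $\eta=(0,g_a,\dots,g_b)$ and $\xi=(\id_{\vec y},0)$. For these colors, $\Lambda$ equals \eqref{eq:H} times the conserved factor $q^{k|\vec g|-k(k-1)/2}$, where $|\vec g|$ is the number of particles. So $X\Lambda=\Lambda X$ reads
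\[
\EE^{\vec g}\big[H(\vec g(1),\vec y)\big]=\sum_{\vec z}H(\vec g,\vec z)\,X\big((0,\id_{\vec z}),(\id_{\vec y},0)\big).
\]
The last factor is the weight of the row with bottom $\vec z$ and top $\vec y$. Rotating this row by $180^\circ$ exchanges the two types of corner, which occur equally often. So the weight equals the probability that the space reversed process moves from $\vec y$ to $\vec z$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:fusion}]
We fuse the duality function in the manner of \cite{Kua19}. Fix $\eta\in\Omega$ and sum $\Lambda(\eta,\xi)$ over the $\xi$ with a given fused state. A nonzero term is specified as follows. For each $B$ and for $j=r,r-1,\dots,1$, choose $k_j^B$ positions among the $m_j^B(\eta)-m_{j+1}^B(\xi)$ positions $y\in B$ that have $\eta_y\ge j$ and are not yet chosen. The choices in $B$ and $-B$ do not conflict, because $\eta_y$ and $\eta_{-y}$ are never both positive. The exponent at a chosen position is $h_j^B(\eta)-h_j^B(\xi)$ plus the number of positions to its right that are available but not chosen at this step. Summing over the choices gives \eqref{eq:fused}. Thus $\widehat\Lambda_I=\Psi_I\Lambda\Pi_I$.

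Let $\LL_I$ be the sum of the $\LL_x$ for which $x$ and $x+1$ lie in the same block. On the finite set of states with a given fused state, $\LL_I$ is irreducible and its stationary law is given by $\Psi_I$. So $E_I=\Pi_I\Psi_I=\lim_{t\to\infty}e^{t\LL_I}$ commutes with $\Lambda$. Also $\Psi_I\Pi_I=\Id$, so $E_I\Pi_I=\Pi_I$ and $\Psi_IE_I=\Psi_I$. Hence
\[
\widehat X\widehat\Lambda_{I'}=\Psi_IXE_{I'}\Lambda\Pi_{I'}=\Psi_IX\Lambda\Pi_{I'}=\Psi_I\Lambda X\Pi_{I'}=\Psi_I\Lambda E_IX\Pi_{I'}=\widehat\Lambda_I\widehat X .
\]
Finally, $\Psi_I$ is $\pi$ conditioned on the fused state. Summing \eqref{eq:balance} over the states with given fused states yields $(\pi\Pi_I)(\xi')\widehat X(\xi',\xi)=(\pi\Pi_{I'})(\xi)\widehat X^{\rev}(\xi,\xi')$. The duality follows as in the proof of Theorem \ref{thm:main}(b).
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}
Put $W_x=q^xQ_x$, so that $G_n(S):=G_n(\cdot\,;S)=\rho_1\cdots\rho_{n-k}W_0^{n-k}\prod_{x\in S}g_xW_x$. Among $W_0,\dots,W_L$, the move $\theta_x$ changes only $W_x$. From $W_x=q^{1-g_x}W_{x-1}$ we get
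\begin{equation}\label{eq:W}
g_xW_x=g_xW_{x-1},\qquad W_x=(1-q)g_xW_x+qW_{x-1}.
\end{equation}
We need the following expansion. Similar ones are used on the line in \cite{IS11,BCS14}.

\begin{lemma}\label{lem:expand}
Let $v_1>\dots>v_d$ be the elements of $\{1,\dots,x\}\setminus S$. If $g_y=1$ for all $y\in S$, then
\[
W_x=\sum_{i=1}^d(1-q)q^{i-1}g_{v_i}W_{v_i}+q^dW_0 .
\]
\end{lemma}

\begin{proof}
Descend from $x$ to $0$. Use $W_y=W_{y-1}$ when $y\in S$, and the second identity in \eqref{eq:W} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(a) We show that $\LL_xG_n(S)=\sum_{S'}\MM_x(S,S')G_n(S')$.

\medskip\noindent\textbf{Case (1):} $0<x<L$.

If $S$ contains both or neither of $x,x+1$, then both sides vanish. Otherwise, the only factor affected by $\theta_x$ is $f=g_xW_x$ or $f'=g_{x+1}W_{x+1}$. At $(g_x,g_{x+1})=(0,0),(1,0),(0,1),(1,1)$, the values of $f/W_{x-1}$ are $0,1,0,1$ and those of $f'/W_{x-1}$ are $0,0,q,1$. Hence $\LL_xf=f'-f$ and $\LL_xf'=q(f-f')$, as required.

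\medskip\noindent\textbf{Case (2):} $x=0$.

Fix $R\subset\{2,\dots,L\}$ and let $m=n-|R|$. If $m=0$, both sides vanish at $S=R$. If $m\ge1$, set $A=W_0^m$ and $v=W_0^{m-1}g_1W_1=g_1W_1^m$. Up to a common factor that $\theta_0$ does not affect, $G_n(R)=\rho_mA$ and $G_n(R\cup\{1\})=v$. Since $(1-g_1)W_1^m=q^m(A-v)$,
\[
\LL_0v=\alpha q^m(A-v)-\gamma v=(\gamma+\alpha q^m)(\rho_mA-v).
\]
Moreover $A=q^{-m}W_1^m+(1-q^{-m})v$ and $\LL_0W_1^m=0$, so
\[
\LL_0(\rho_mA)=\rho_m(1-q^{-m})\LL_0v=\alpha(1-q^m)(v-\rho_mA).
\]
These are the rates of $\MM_0$.

\medskip\noindent\textbf{Case (3):} $x=L$.

If $L\notin S$, both sides vanish. Otherwise let $R=S\setminus\{L\}$. The only factor affected by $\theta_L$ is $g_LW_L=g_LW_{L-1}$, and
\[
\LL_L(g_LW_{L-1})=\delta W_{L-1}-(\beta+\delta)g_LW_{L-1}.
\]
Expand $W_{L-1}$ by Lemma \ref{lem:expand} applied to $R$, for which $d=L-k$. This gives
\[
\LL_LG_n(S)=\sum_{i=1}^{L-k}\delta(1-q)q^{i-1}G_n(R\cup\{v_i\})+\frac{\delta q^{L-k}}{\rho_{n-k+1}}G_n(R)-(\beta+\delta)G_n(S).
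\]
We have $\delta q^{L-k}/\rho_{n-k+1}=\delta q^{L-k}+\beta_n$. So the jump rates add up to $\delta+\beta_n$, and the remaining rate $\beta-\beta_n$ is the killing rate of $\MM_L$.

\medskip
If $q\ne1$, then $g_xW_x=(W_x-qW_{x-1})/(1-q)$, so $G_n(S)\in\PP_n$. Conversely, Lemma \ref{lem:expand} writes $W_xG_{n-1}(S)$ as a linear combination of the $G_n(S')$. By induction from $G_0=1$, these functions span $\PP_n$.

\medskip
(b) For $q<1$ the jump rates are nonnegative, and \eqref{eq:threshold} says that the killing rate is too. The total rate out of a state is at most $1$ for a bulk $\MM_x$, at most $\max(\alpha,\gamma+\alpha q)$ for $\MM_0$, and at most $\beta+\delta$ for $\MM_L$. So $\Id+p\MM_x$ is substochastic when $U_x(p)$ is stochastic and the stated conditions hold. By (a), $U_x(p)G_n=G_n(\Id+p\MM_x)^{\mathsf T}$, and iterating gives the duality for the S6V model. For the ASEP we sum the exponential series, as in the proof of Theorem \ref{thm:main}(b).

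\medskip
(c) The matrix $\MM$ has nonnegative off-diagonal entries, and the moves of $\MM_0,\dots,\MM_{L-1}$ make it irreducible. By the Perron--Frobenius theorem, $\nu\MM=\mu\nu$ for some real $\mu$ and some positive row vector $\nu$. The sum of row $S$ of $\MM$ is $(\beta_n-\beta)\id_{\{L\in S\}}$. Therefore
\[
\mu\sum_S\nu(S)=(\beta_n-\beta)\sum_{S\ni L}\nu(S)>0 .
\]
By (a), the function $F=\sum_S\nu(S)G_n(S)$ satisfies $\LL F=\mu F$, so $e^{t\LL}F=e^{\mu t}F$. Since $G_n\ge0$ and $G_n(\emptyset)>0$, the ratio $F/q^{nJ}$ is a positive function on the finite set $\{0,1\}^L$. Thus $\EE[q^{nJ(t)}]\ge Ce^{\mu t}$, with $C>0$ depending on the initial state. On the other hand, a duality with a finite sub-Markov chain makes the expectation of each duality function bounded in $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}
Given $\sigma_1,\dots,\sigma_{x-1}$ with sum $k$, the two possible values of $z_x$ in \eqref{eq:Phi} are
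\begin{equation}\label{eq:ab}
a=q^k>0,\qquad b=-\tfrac\gamma\alpha\,q^{x-1-k}\le0 .
\end{equation}
Since $a\neq b$, the functions $a^{g_x}$ and $b^{g_x}$ span all functions of $g_x$. By induction on the number of sites, the $\Phi_\sigma$ form a basis of $\FF_s$. We now compute the generators in this basis. Subscripts show only the entries of $\sigma$ that may change.

\begin{lemma}\label{lem:path}
We have $\LL_0\Phi_\sigma=-(\alpha+\gamma)\sigma_1\Phi_\sigma$. For $0<x<L$ we have $\LL_x\Phi_\sigma=0$ if $\sigma_x=\sigma_{x+1}$, and otherwise, with $a,b$ as in \eqref{eq:ab},
\begin{equation}\label{eq:bulkpath}
\LL_x\Phi_{01}=\frac{a-qb}{a-b}\,(\Phi_{10}-\Phi_{01}),\qquad \LL_x\Phi_{10}=\frac{qa-b}{a-b}\,(\Phi_{01}-\Phi_{10}).
\end{equation}
With $a,b$ taken at $x=L$,
\begin{equation}\label{eq:rightpath}
\LL_L\Phi_0=(s-a)Y,\qquad\LL_L\Phi_1=(s-b)Y,\qquad Y=\frac{(\beta s+\delta b)\Phi_0-(\beta s+\delta a)\Phi_1}{s(a-b)} .
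\end{equation}
\end{lemma}

The rates in \eqref{eq:bulkpath} are those of a dynamic ASEP; compare the dualities for closed boundaries in \cite{GW23,KZ23}.

\begin{proof}
We omit the factors of $\Phi_\sigma$ that are not affected. The function $\LL_0z^{g_1}$ equals $\alpha(z-1)$ at $g_1=0$ and $\gamma(1-z)$ at $g_1=1$. Taking $z=1$ and $z=-\gamma/\alpha$ gives the first claim.

Let $\omega$ equal $1$ at $(g_x,g_{x+1})=(1,0)$, $-q$ at $(0,1)$, and $0$ otherwise. Then $\LL_x(z^{g_x}z'^{\,g_{x+1}})=(z'-z)\omega$. We have $z_x=z_{x+1}$ if $\sigma_x=\sigma_{x+1}$. The pair $(z_x,z_{x+1})$ is $(a,qb)$ for $\Phi_{01}$ and $(b,qa)$ for $\Phi_{10}$, and the other $z_y$ are the same for both. Thus $\Phi_{01}-\Phi_{10}=(a-b)\omega$, which gives \eqref{eq:bulkpath}.

Finally, $\LL_L(s^Jz^{g_L})=(s-z)s^J\psi(g_L)$ with $\psi(0)=-\delta/s$ and $\psi(1)=\beta$. Evaluating at $g_L=0$ and $g_L=1$ shows that $s^J\psi=Y$.
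\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\mathcal A$ be the unital algebra generated by $\LL_0,\dots,\LL_{L-1}$ on $\FF_s$. For a word $w\in\{0,1\}^x$, let $P_w$ be the coordinate projection onto the span of those $\Phi_\sigma$ for which $\sigma$ begins with $w$. We show by induction on $x$ that $P_w\in\mathcal A$. For $x=1$ we have $P_1=-\LL_0/(\alpha+\gamma)$ and $P_0=\Id-P_1$. Suppose that $P_w\in\mathcal A$ and $x<L$, and let $w'$ be $w$ followed by the letter $1-w_x$. The two coefficients in \eqref{eq:bulkpath} are positive and depend only on $w$. Hence $P_w\LL_xP_w$ is a nonzero multiple of $P_{w'}$. So $P_{w'}$ and $P_w-P_{w'}$ lie in $\mathcal A$, which completes the induction.

Taking $x=L$, we see that every closed subspace is spanned by a subset of the $\Phi_\sigma$. By \eqref{eq:bulkpath}, this subset is stable under exchanging adjacent entries of $\sigma$. So the subspace is $\bigoplus_{k\in K}V_k$ for some $K$. Conversely, every such sum is preserved by $\mathcal A$.

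It remains to consider $\LL_L$. Suppose $\sigma_1+\dots+\sigma_{L-1}=k$, so that $\Phi_0\in V_k$ and $\Phi_1\in V_{k+1}$ in \eqref{eq:rightpath}. Since $\beta s+\delta a>0$, the coefficient of $\Phi_1$ in $\LL_L\Phi_0$ vanishes if and only if $s=a=q^k$. Since $s-b>0$, the coefficient of $\Phi_0$ in $\LL_L\Phi_1$ vanishes if and only if $\beta s+\delta b=0$, that is, $\alpha\beta s=\gamma\delta q^{L-1-k}$. These are the stated conditions on $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
The function $s^J$ spans $V_0$. Part (b), and part (c) with $s=1$, follow at once from Theorem \ref{thm:class}. For $s=q^n$, the smallest closed space containing $V_0$ is $\bigoplus_{k\le n}V_k$, of dimension $\sum_{k\le n}\binom Lk$. By Theorem \ref{thm:finite}(a), the space $\PP_n$ is closed and has at most this dimension. It contains $Q_L^n=q^{nJ}$, so the two spaces are equal.

Let $V$ be the span of the functions \eqref{eq:single} with $n\le L$ dual particles. Each factor in \eqref{eq:single} is linear in $Q_{x-1},Q_x$, so $\{0\}\ne V\subset\PP_n$. The space $V$ does not depend on the boundary rates, and by Theorem \ref{thm:main}(a) it is closed for every choice of them. Take $\delta=0$. Theorem \ref{thm:class} then shows that $V$ contains $V_0$, and hence $V=\PP_n$.
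\end{proof}

\end{document}
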